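\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kriz}{K\v{r}\'{\i}\v{z}}
\newcommand{\KneserP}{\textsc{Kneser}}
\newcommand{\ConDiv}[1]{\textsc{Con-$p$-Division}[<#1]}

\title{\bf The Chromatic Number of Kneser Hypergraphs via a Trace Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of \kriz's lower bound on the chromatic number of Kneser hypergraphs, and hence of the theorem of Alon, Frankl, and Lov\'asz. No result of Borsuk--Ulam type is quoted. Instead, we apply the identity $\tr(AB)=\tr(BA)$ to an operator defined by a one-line recursion. We also replace Haviv's two reductions from Kneser problems to approximate consensus division by a single short one, in which any non-trivial approximation suffices for every prime.
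\end{abstract}

\section{Introduction}

How many colors are needed to color a family of sets so that no $r$ pairwise disjoint members look alike? The classical lower bound for this question has a purely combinatorial statement, but its short proofs delegate the main step to a topological theorem or to a discrete version of one. In this paper we prove it from first principles in under two pages.

\paragraph{Kneser hypergraphs.}
Let $r \geq 2$, and let $\calF$ be a family of non-empty subsets of a finite set. The Kneser hypergraph $K^r(\calF)$ has the members of $\calF$ as vertices, and any $r$ pairwise disjoint members form a hyperedge. Its chromatic number $\chi(K^r(\calF))$ is the least number of colors in a vertex coloring without a monochromatic hyperedge. For the family of all $k$-subsets of an $n$-set, with $n \geq rk$, this number is $\lceil \frac{n-r(k-1)}{r-1} \rceil$. The lower bound is due to Lov\'asz~\cite{Lovasz} for $r=2$ and to Alon, Frankl, and Lov\'asz~\cite{AFL} for all $r$. Dol'nikov~\cite{Dolnikov} (for $r=2$) and \kriz~\cite{Kriz} extended it to arbitrary families, in terms of the colorability defect $\cd_r$ (see Definition~\ref{def:cd}).

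\begin{theorem}[\cite{Kriz}]\label{thm:main}
If $r \geq 2$ is an integer and $\calF$ is a family of non-empty subsets of a finite set, then
\[ \chi(K^r(\calF)) \geq \Big\lceil \frac{\cd_r(\calF)}{r-1} \Big\rceil. \]
\end{theorem}

\paragraph{Earlier proofs.}
\kriz's proof uses equivariant cohomology. Matou\v{s}ek~\cite{Matousek} deduced the theorem from Dold's theorem~\cite{Dold}, and Frick~\cite{Frick} obtained bounds of this kind from the topological Tverberg theorem. Haviv~\cite{Haviv} derived it from the Consensus Division theorem of Filos-Ratsikas, Hollender, Sotiraki, and Zampetakis~\cite{FHSZ}. In each case the quoted result carries the difficulty.

A combinatorial proof was found by Ziegler~\cite{Ziegler}, through his $\Z_p$-Tucker lemma. To prove that lemma, he passes to an auxiliary simplicial complex and back by a composition of four chain maps, two of them barycentric subdivisions, and computes the Lefschetz number of the result in two ways. More recently, Pramanik~\cite{Pramanik} combined the Lefschetz computation with discrete Morse theory to prove a combinatorial form of Dold's theorem.

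\subsection{Our Contribution}

Our proof of Theorem~\ref{thm:main} rests on the following fact (Lemma~\ref{lemma:chain}). Give every non-empty partial assignment of signs from $\Z_p$ to $n$ positions a label in $\Z_p$, so that adding $1$ to all the signs adds $1$ to the label. Then the positions can be signed one at a time in such a way that the label changes at every step. For a prime $p$, the theorem follows by letting the label depend on which colors occur in which sign classes. A change of label then forces a new pair of a color and a sign to occur, and $m$ colors allow only $(p-1)m$ such pairs.

The main simplification is in the proof of this fact. We work with one operator, given by the recursion~\eqref{eq:D}. A trace computation shows that it does not vanish on all complete assignments, and the desired sequence is read off from any assignment on which it is nonzero. There are no subdivisions, no auxiliary complex, no connectivity estimates, and no continuous maps.

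Several ingredients come from earlier work. The statement of Lemma~\ref{lemma:chain} is a special case of the cyclic version of Fan's lemma~\cite{Fan} due to Hanke, Sanyal, Schultz, and Ziegler~\cite{HSSZ}, which Meunier~\cite{Meunier14} applied to Kneser hypergraphs. Computing traces modulo $p$ is the idea behind~\cite{Dold,Ziegler,Pramanik}, and Ziegler's proof is the closest to ours. Defining a chain map by coning over the image of the boundary is a standard device. Labels that depend on a set of signs through a choice of orbit representatives appear in the work of Hajiabolhassan and Meunier~\cite{HM}. The passage from primes to all $r$ is the usual one~\cite{AFL,Kriz}, arranged as in Alon's proof of the necklace splitting theorem~\cite{Alon}. What we add is the direct argument through~\eqref{eq:D}, and a formulation in which the remaining steps take a few lines each.

Haviv~\cite{Haviv} also turned his proof into two efficient reductions to approximate consensus division, with precision $1$ for $p=2$ and precision $\frac12$ for odd primes. A small change in his valuation functions gives both at once, and improves the second. The problems involved are defined in Section~\ref{sec:reduction}.

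\begin{theorem}\label{thm:reduction}
For every prime $p$, the $\KneserP^p$ problem with subset queries, over any polynomially computable sequence of families, reduces in polynomial time to $\ConDiv{1}$ on normalized monotone functions.
\end{theorem}

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:reduction}, which is independent of that proof, is devoted to Theorem~\ref{thm:reduction}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, and $\Z_p$ is the additive group of integers modulo $p$.

\begin{definition}[Colorability Defect]\label{def:cd}
Let $\calF$ be a family of non-empty subsets of a finite set $V$. Then $\cd_r(\calF)$ is the minimum of $|V \setminus (V_1 \cup \cdots \cup V_r)|$ over all pairwise disjoint, possibly empty, sets $V_1,\ldots,V_r \subseteq V$, none of which contains a member of $\calF$.
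\end{definition}

In a pair $(j,t) \in [n] \times \Z_p$, we call $j$ the \emph{position} and $t$ the \emph{sign}. A \emph{signed set} is a set $X$ of such pairs with distinct positions. Its sign classes $X^t=\{j \mid (j,t) \in X\}$ are pairwise disjoint. The \emph{shift} $X+1$ is obtained by adding $1$ to every sign.

Let $C_k$ be the space of formal real linear combinations of signed sets of size $k$, where $C_0$ is spanned by $\emptyset$ and $C_{-1}=0$. Define a linear map $\partial : C_k \to C_{k-1}$ by
\[ \partial X = \sum_{i=1}^{k} (-1)^{i-1} \, (X \setminus \{x_i\}), \]
where $x_1,\ldots,x_k$ are the pairs of $X$ in decreasing order of position. We have $\partial\partial=0$, since the two orders of deleting two pairs give opposite coefficients. If all the positions occurring in $u \in C_k$ are smaller than that of a pair $x$, let $x \cdot u$ be the result of adding $x$ to every signed set in $u$. Then $x \cdot u=0$ only if $u=0$, and the definition of $\partial$ gives
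\begin{equation}\label{eq:cone}
\partial (x \cdot u) = u - x \cdot \partial u.
\end{equation}

\section{The Chromatic Number of Kneser Hypergraphs}\label{sec:proof}

We begin with the lemma on changing labels.

\begin{lemma}\label{lemma:chain}
Let $n \geq 1$ and $p \geq 2$. Suppose that every non-empty signed set $X$ has a label $\lambda(X) \in \Z_p$, with $\lambda(X+1)=\lambda(X)+1$. Then there are signed sets $X_1 \subset \cdots \subset X_n$ with $|X_k|=k$, such that $\lambda(X_{k-1}) \neq \lambda(X_k)$ for all $2 \leq k \leq n$.
\end{lemma}

\begin{proof}
Define linear maps $D : C_k \to C_k$ by $D\emptyset=\emptyset$ and
\begin{equation}\label{eq:D}
DX = (k,\lambda(X)) \cdot D\partial X \qquad \text{for } |X|=k \geq 1.
\end{equation}
By induction on $k$, the combination $DX$ involves only the positions $1,\ldots,k$ (so the recursion makes sense), it has integer coefficients, and $D$ commutes with the shift. Also $\partial D=D\partial$. Indeed, this is trivial on $C_0$, and if it holds on $C_{k-1}$, then $\partial D \partial X=D\partial\partial X=0$, so~\eqref{eq:cone} gives $\partial DX=D\partial X$.

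\medskip\noindent
\emph{Step 1: some $X$ of size $n$ has $DX \neq 0$.}
For $k<n$, define $H : C_k \to C_{k+1}$ by $Hu=(n,0) \cdot Du$. By~\eqref{eq:cone} and $\partial D=D\partial$,
\[ H\partial+\partial H=D \qquad \text{on } C_k \text{ for } 0 \leq k<n. \]
Let $\tau_k$ be the trace of $H\partial$ on $C_k$, so that $\tau_0=0$. Since $\tr(AB)=\tr(BA)$, the trace of $\partial H$ on $C_k$ is $\tau_{k+1}$. Hence
\[ \tau_k+\tau_{k+1}=\tr(D|_{C_k}) \qquad \text{for } 0 \leq k<n. \]
For $k=0$ the right-hand side is $1$. For $k \geq 1$ it is a multiple of $p$, because the shift splits the basis of $C_k$ into orbits of size $p$, and the diagonal entries of $D$ are integers that are constant on each orbit. Therefore $\tau_n \equiv \pm 1 \pmod p$, and so $H\partial X \neq 0$ for some $X$ of size $n$. For this $X$ we have $D\partial X \neq 0$, and thus $DX \neq 0$.

\medskip\noindent
\emph{Step 2: if $|X|=k \geq 2$ and $DX \neq 0$, then some $Y \subset X$ of size $k-1$ has $DY \neq 0$ and $\lambda(Y) \neq \lambda(X)$.}
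Suppose not. Then every $Y \subset X$ of size $k-1$ satisfies
\[ DY=(k-1,\lambda(X)) \cdot D\partial Y, \]
since either $\lambda(Y)=\lambda(X)$ and this is~\eqref{eq:D}, or $DY=0$ and both sides vanish. Summing with the coefficients of $\partial X$ gives $D\partial X=(k-1,\lambda(X)) \cdot D\partial\partial X=0$. Hence $DX=0$, a contradiction.

\medskip\noindent
Take $X_n$ from Step~1, and apply Step~2 repeatedly to obtain $X_{n-1},\ldots,X_1$.
\end{proof}

It is convenient to state Theorem~\ref{thm:main} in terms of the color classes. We prove this form first for primes and then for products.

\begin{theorem}\label{thm:classes}
Let $r \geq 2$, and let $\calF_1,\ldots,\calF_m$ be families of non-empty subsets of a finite set $V$, none of which has $r$ pairwise disjoint members. Then there are $r$ pairwise disjoint subsets of $V$ that cover all but at most $(r-1)m$ of its elements and contain no member of any $\calF_i$.
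\end{theorem}

\begin{proof}[Proof for a prime $r=p$]
We may assume that $V=[n]$ with $n \geq 1$. Define the \emph{profile} of a signed set $X$ by
\[ P(X)=\{(i,t) \in [m] \times \Z_p \mid X^t \text{ contains a member of } \calF_i\}. \]
The profile is monotone in $X$, and shifting $X$ shifts its second coordinates. By assumption, no $i$ occurs in $P(X)$ with all $p$ signs. Hence $|P(X)| \leq (p-1)m$, and a non-empty profile differs from its shift. As $p$ is prime, the orbit of a non-empty profile under shifts has size exactly $p$. Fix a representative in each such orbit.

If $P(X) \neq \emptyset$, let $\lambda(X)$ be the unique $t$ for which $P(X)$ is the representative of its orbit shifted by $t$. If $P(X)=\emptyset$ and $X \neq \emptyset$, let $\lambda(X)$ be the sign at the smallest position of $X$. In both cases $\lambda(X+1)=\lambda(X)+1$, so Lemma~\ref{lemma:chain} provides $X_1 \subset \cdots \subset X_n$.

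Put $X_0=\emptyset$, and let $a$ be the largest index with $P(X_a)=\emptyset$. Equal non-empty profiles give equal labels, so
\[ \emptyset=P(X_a) \subsetneq P(X_{a+1}) \subsetneq \cdots \subsetneq P(X_n). \]
Thus $n-a \leq (p-1)m$, and the $p$ sign classes of $X_a$ are the required sets.
\end{proof}

\begin{proof}[Proof for a composite $r$]
Write $r=r_1r_2$ with $r_1,r_2 \geq 2$, and assume inductively that the theorem holds for $r_1$ and $r_2$. Let $\calG_i$ consist of the subsets of $V$ that contain $r_2$ pairwise disjoint members of $\calF_i$. No $\calG_i$ has $r_1$ pairwise disjoint members, so the theorem for $r_1$ gives pairwise disjoint sets $W_1,\ldots,W_{r_1}$ that miss at most $(r_1-1)m$ elements and belong to no $\calG_i$. The theorem for $r_2$ therefore applies inside each $W_t$, to the members of $\calF_1,\ldots,\calF_m$ contained in it. Altogether we get $r$ pairwise disjoint sets that contain no member of any $\calF_i$ and miss at most $(r_1-1)m+r_1(r_2-1)m=(r-1)m$ elements.
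\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:classes} to the color classes of a proper coloring of $K^r(\calF)$ with $m=\chi(K^r(\calF))$ colors. It gives $\cd_r(\calF) \leq (r-1)m$.
\end{proof}

For the family of all $k$-subsets of $[n]$, each of the $r$ sets has at most $k-1$ elements. Hence $n-r(k-1) \leq (r-1)m$, which is the bound of Alon, Frankl, and Lov\'asz.

\begin{remark}
The same proof shows that, for $V=[n]$, any two successive elements of the union of the $r$ sets lie in different sets. Indeed, for $2 \leq k \leq a$ the label changes only if the pair added to $X_{k-1}$ precedes all its pairs and differs in sign from the first of them. The composite step clearly preserves the property. This is the strengthening of Theorem~\ref{thm:main} by Alishahi and Hajiabolhassan~\cite{AH}. In particular, none of the $r$ sets contains two consecutive integers, so the inequality $n-r(k-1) \leq (r-1)m$ holds even if only the $k$-sets without two consecutive integers are colored. This recovers a theorem of Meunier~\cite{Meunier11}.
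\end{remark}

\section{Reduction from \texorpdfstring{$\KneserP^p$}{Kneser-p} to Approximate Consensus Division}\label{sec:reduction}

We recall the two search problems from~\cite{Haviv} and then prove Theorem~\ref{thm:reduction}. A sequence of families $\calF$ of non-empty subsets of $[n]$ is \emph{polynomially computable} if, in time polynomial in $n$, one can test membership in $\calF$, and find a member of $\calF$ inside a given set or report that there is none. The families of all $k$-subsets are an example.

\begin{definition}[$\KneserP^p$ with Subset Queries]
The input specifies a family $\calF$ of the sequence, a circuit for a coloring $c : \calF \to [m]$ with $(p-1)m<\cd_p(\calF)$, and a circuit $S$, where $S(U,i) \in \{0,1\}$ is meant to indicate whether $U \subseteq [n]$ contains a member of color $i$. A solution is a monochromatic hyperedge of $K^p(\calF)$ or an \emph{error} of $S$, which is one of the following.
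\begin{itemize}
\item A member $B \in \calF$ and a set $U \supseteq B$ with $S(U,c(B))=0$.
\item A pair $(U,i)$ with $S(U,i)=1$ and $S(U \setminus \{j\},i)=0$ for all $j \in U$, where $U$ is not a member of $\calF$ of color $i$.
\end{itemize}
\end{definition}

\begin{definition}[{$\ConDiv{\eps}$ on Normalized Monotone Functions}]
The input is a number $L$ and Turing machines that evaluate functions $v_1,\ldots,v_m$ on subsets of $[0,1]$, presented as finite unions of rational intervals. A solution is a partition of $[0,1]$ into pieces $A_1,\ldots,A_p$ by at most $(p-1)m$ cuts, with $|v_i(A_s)-v_i(A_t)|<\eps$ for all $i,s,t$. Also accepted is a witness that some $v_i$ takes a value outside $[0,1]$, exceeds a fixed polynomial time bound, is not monotone, or violates $|v_i(E)-v_i(E')| \leq L \cdot \mu(E \triangle E')$, where $\mu$ is the Lebesgue measure.
\end{definition}

A solution for $\eps=\frac12$ is also one for $\eps=1$, so Theorem~\ref{thm:reduction} contains both reductions of~\cite{Haviv}. We follow the construction there, except that a piece gets no credit for an interval unless it holds more than half of it.

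\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
For $j \in [n]$, $B \in \calF$, and a measurable $E \subseteq [0,1]$, put
\[ I_j=\big(\tfrac{j-1}{n},\tfrac{j}{n}\big), \qquad y_j(E)=\max\{0,\,2n \cdot \mu(E \cap I_j)-1\}, \qquad y_B(E)=\min_{j \in B} y_j(E), \]
and let $U_a(E)=\{j \mid y_j(E) \geq a\}$. Define $v_i(E)$ as the largest $a \in \{y_1(E),\ldots,y_n(E)\}$ with $S(U_a(E),i)=1$, or as $0$ if there is none, and set $L=2n$. These functions take values in $[0,1]$ and are computable in polynomial time. Whenever we invoke one of the following two facts, either it holds or we find an error of $S$ in polynomial time and are done.
\begin{enumerate}
\item[(a)] \emph{If $B \in \calF$ has color $i$, then $v_i(E) \geq y_B(E)$.} Otherwise $B$ and $U_{y_B(E)}(E)$ form an error.
\item[(b)] \emph{If $v_i(E)>0$, then we can find $B \in \calF$ of color $i$ with $y_B(E) \geq v_i(E)$.} Delete elements from $U_{v_i(E)}(E)$ one at a time, as long as this can be done keeping $S(\cdot,i)=1$. The final set is such a $B$ or gives an error.
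\end{enumerate}

For any given $E$ and $E'$, we have $v_i(E') \geq v_i(E)-2n \cdot \mu(E \setminus E')$. This is trivial if $v_i(E)=0$. Otherwise take $B$ from (b), and note that $v_i(E') \geq y_B(E') \geq y_B(E)-2n \cdot \mu(E \setminus E')$ by (a). A witness against monotonicity or against the Lipschitz condition contradicts this inequality, and so yields an error of $S$.

Now suppose that we are given a partition $A_1,\ldots,A_p$. Fewer than $\cd_p(\calF)$ of the intervals $I_j$ are cut, so for some $t$ we can find a member of $\calF$ inside $\{j \mid I_j \subseteq A_t\}$. Let $i$ be its color. By (a), $v_i(A_t)=1$, and hence $v_i(A_s)>0$ for all $s \in [p]$. By (b), we find members $B_1,\ldots,B_p$ of color $i$ such that $A_s$ holds more than half of $I_j$ for every $j \in B_s$. They are pairwise disjoint, and so form a monochromatic hyperedge.
\end{proof}

\begin{thebibliography}{99}\small

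\bibitem{AH} M.~Alishahi and H.~Hajiabolhassan. On the chromatic number of general Kneser hypergraphs. \emph{J. Combin. Theory Ser. B}, 115:186--209, 2015.

\bibitem{Alon} N.~Alon. Splitting necklaces. \emph{Adv. Math.}, 63:247--253, 1987.

\bibitem{AFL} N.~Alon, P.~Frankl, and L.~Lov\'asz. The chromatic number of Kneser hypergraphs. \emph{Trans. Amer. Math. Soc.}, 298:359--370, 1986.

\bibitem{Dold} A.~Dold. Simple proofs of some Borsuk--Ulam results. \emph{Contemp. Math.}, 19:65--69, 1983.

\bibitem{Dolnikov} V.~L. Dol'nikov. A certain combinatorial inequality. \emph{Siberian Math. J.}, 29, 1988.

\bibitem{Fan} K.~Fan. A generalization of Tucker's combinatorial lemma with topological applications. \emph{Ann. of Math.}, 56:431--437, 1952.

\bibitem{FHSZ} A.~Filos-Ratsikas, A.~Hollender, K.~Sotiraki, and M.~Zampetakis. A topological characterization of modulo-$p$ arguments and implications for necklace splitting. In \emph{Proc. SODA}, 2021. arXiv:2003.11974.

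\bibitem{Frick} F.~Frick. Intersection patterns of finite sets and of convex sets. \emph{Proc. Amer. Math. Soc.}, 145:2827--2842, 2017.

\bibitem{HM} H.~Hajiabolhassan and F.~Meunier. Hedetniemi's conjecture for Kneser hypergraphs. \emph{J. Combin. Theory Ser. A}, 143:42--55, 2016.

\bibitem{HSSZ} B.~Hanke, R.~Sanyal, C.~Schultz, and G.~M. Ziegler. Combinatorial Stokes formulas via minimal resolutions. \emph{J. Combin. Theory Ser. A}, 116:404--420, 2009.

\bibitem{Haviv} I.~Haviv. The chromatic number of Kneser hypergraphs via consensus division. arXiv:2311.09016, 2023.

\bibitem{Kriz} I.~\kriz. Equivariant cohomology and lower bounds for chromatic numbers. \emph{Trans. Amer. Math. Soc.}, 333:567--577, 1992. Correction: 352:1951--1952, 2000.

\bibitem{Lovasz} L.~Lov\'asz. Kneser's conjecture, chromatic number, and homotopy. \emph{J. Combin. Theory Ser. A}, 25:319--324, 1978.

\bibitem{Matousek} J.~Matou\v{s}ek. On the chromatic number of Kneser hypergraphs. \emph{Proc. Amer. Math. Soc.}, 130:2509--2514, 2002.

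\bibitem{Meunier11} F.~Meunier. The chromatic number of almost stable Kneser hypergraphs. \emph{J. Combin. Theory Ser. A}, 118:1820--1828, 2011.

\bibitem{Meunier14} F.~Meunier. Colorful subhypergraphs in Kneser hypergraphs. \emph{Electron. J. Combin.}, 21(1):P1.8, 2014.

\bibitem{Pramanik} P.~C. Pramanik. A combinatorial Dold theorem with a combinatorial proof. arXiv:2612.13068, 2026.

\bibitem{Ziegler} G.~M. Ziegler. Generalized Kneser coloring theorems with combinatorial proofs. \emph{Invent. Math.}, 147:671--691, 2002.

\end{thebibliography}

\end{document}
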